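\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sd}{sd}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pre}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}

\begin{document}

\title{SIMPLICIAL REPLACEMENTS FOR ARBITRARY MODEL CATEGORIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use frames to show that every model category is Quillen equivalent to a left proper simplicial model category. No properness, cofibrant generation or presentability is assumed. This answers a question of Hovey for model categories whose factorizations are not required to be functorial. We also show that requiring functorial factorizations changes the relation of Quillen equivalence.
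\end{abstract}

\maketitle

\section{Introduction}

A simplicial model category has mapping spaces which compose strictly, and a cylinder functor with a right adjoint. A general model category comes with neither. The frames of Dwyer and Kan \cite{DK} are a good substitute as long as one only cares about the homotopy category. Hovey asked whether more is true, namely whether every model category is Quillen equivalent to a simplicial one \cite[8.9]{Ho}. We prove the following:

\begin{thm}\label{main}
For every model category $\C$ there are a left proper simplicial model category $\M$, a model category $\G$ and left Quillen equivalences
\[ \C \longleftarrow \G \longrightarrow \M . \]
\end{thm}

By duality, $\C$ is also Quillen equivalent to a right proper simplicial model category.

Dugger found simplicial replacements for left proper cellular model categories \cite{Du1} and for combinatorial ones \cite{Du2}. Rezk, Schwede and Shipley \cite{RSS} treated left proper, cofibrantly generated model categories which satisfy a realization axiom. Raptis and Rosick\'y \cite{RR} extended Dugger's second method to suitable cofibrantly generated model categories under Vop\v{e}nka's principle. All these results start from a set of generating maps, and in Theorem \ref{main} no such set is available.

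Our starting point is Lenhardt's treatment of frames \cite{Len}. There the frames in $\C$ form a homotopy theory of their own, equivalent to that of $\C$, and maps of cosimplicial objects are compared by testing them against frames. Lenhardt points out that the resulting realization weak equivalences need not belong to a model structure. We define weak equivalences by the dual test, and then build a category in which they do belong to one.

Here is the idea. A small simplicial presheaf $X$ on the cofibrant objects of $\C$ has a best approximation $LX$ by a simplicial frame. To factor a map $X\to Y$, one would like to replace $Y$ by $Y\times_{LY}LX$ and iterate, as Cassidy, H\'ebert and Kelly \cite{CHK} do for reflective subcategories. As a pro-object, the resulting tower has the homotopy type of $X$, but its limit need not. We therefore adjoin a new object which behaves like the pro-object, and which corrects the limit. Doing this for all maps, with longer and longer towers, produces $\M$. Cosimplicial frames enter in the choice of the new objects, and this choice makes the comparison with $\C$ work without properness.

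Several tools are borrowed. Small presheaves are handled as in \cite{DL} and \cite{CD}. New objects are adjoined by Shulman's bigluing \cite{Sh}. Our towers are dual to those in the fat small object argument \cite{MRV}, and one of the factorization systems on $\G$ is modelled on \cite{HP}.

The factorizations in $\G$ and $\M$ depend on choices. As in \cite{Len}, we do not require functorial factorizations, whereas \cite{Ho} does. We do not know whether Theorem \ref{main} holds with functorial factorizations throughout. The two conventions are really different:

\begin{thm}\label{functorial}
There are two model categories with functorial factorizations which are connected by a zigzag of Quillen equivalences, but by no such zigzag in which all terms have functorial factorizations.
\end{thm}

Thus, under the conventions of \cite{Ho}, the underlying $\infty$-category does not determine a model category up to Quillen equivalence.

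\subsection{Conventions}

We fix a Grothendieck universe and call its elements small. Ordinals and cardinals are small. A model category is locally small, its objects can be indexed by a subset of the universe, and it has all small limits and colimits.

A \emph{factorization system} always means a weak factorization system. We use freely that it induces a Reedy factorization system on diagrams over a Reedy category. We use $\infty$-categories only in the proof of Proposition \ref{descent}. Up to Section 7, $\C$ is a fixed model category and $\K$ is its full subcategory of cofibrant objects.

\section{Small presheaves}

In this section we describe the category from which $\M$ will be built.

\subsection{The projective model structure}

A presheaf of sets on $\K$ is \emph{small} if it is a small colimit of representables. For $c$ in $\C$, let $\Phi c$ be the restriction of $\Hom(-,c)$ to $\K$.

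\begin{lem}\label{small}
Each $\Phi c$ is small, and small presheaves are closed under small limits.
\end{lem}

\begin{proof}
Choose trivial fibrations $T_0\to c$ and $T_1\to T_0\times_cT_0$ with cofibrant sources. Then $\Phi c$ is the coequalizer of $\Phi T_1\rightrightarrows\Phi T_0$. A limit of representables has the form $\Phi c$, so it is small. By \cite[Theorem 3.8]{DL}, if all small limits of representables are small, then so are all small limits of small presheaves.
\end{proof}

Let $\Pre$ be the category of simplicial objects in small presheaves on $\K$. It is a bicomplete simplicial category, with objectwise limits, colimits, tensors and cotensors. The functor $\Phi\colon\C\to\Pre$ has a left adjoint $F$, with $F(\Phi T\times\Delta^n)=T$.

A class of maps \emph{has solution sets} if for each map $f$ there is a small set of commutative squares from members of the class to $f$, through which all such squares factor. If in addition the sources are finitely presentable, the small object argument applies: at each of its $\omega$ steps one attaches a solution set.

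The squares from $\Phi T\times(\partial\Delta^n\to\Delta^n)$ to a fixed map form a small presheaf in $T$, by Lemma \ref{small}. So these maps have solution sets, and the same holds for horns. As in \cite[Theorem 3.1]{CD}, we obtain the \emph{projective} model structure on $\Pre$, with objectwise weak equivalences and fibrations. It is simplicial and proper, and its cofibrations are monomorphisms.

\subsection{Covers}

The functor $F$ need not preserve cofibrations, so we also need a smaller class of them. Let $T$ be a Reedy cofibrant diagram in $\C$, indexed by the nonempty subsets of $[n]$. Let $D(T)$ be the Bousfield--Kan homotopy colimit
\[ D(T)_k=\coprod_{\sigma_0\subset\dots\subset\sigma_k}\Phi T_{\sigma_0}, \]
and let $\partial D(T)$ be the part where $\sigma_k\neq[n]$. Let $\I$ be the class of all maps
\[ (\partial D(T)\to D(T))\times L\qquad\text{and}\qquad \Phi T'\times(\Lambda^n_k\to\Delta^n)\times L, \]
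where $T'\in\K$ and $L$ is a finite weakly contractible simplicial set. These are relative projective cell complexes. The functor $F$ sends those of the first kind to latching maps of $T$, and those of the second kind to isomorphisms.

\begin{definition}
A \emph{cover} is a map with the right lifting property for $\I$. A \emph{special cofibration} is a map with the left lifting property for covers.
\end{definition}

Covers are objectwise fibrations, and they are closed under the cotensors $(-)^L$. By adjointness, $\Phi$ sends trivial fibrations to covers.

\begin{lem}\label{basefact}
Every map in $\Pre$ is a relative $\I$-cell complex followed by a cover.
\end{lem}

\begin{proof}
We need solution sets for the maps of the first kind. Fix $n$, $L$ and a map $f$. The squares from $(\partial D(T)\to D(T))\times L$ to $f$ form a presheaf in $T$. It is a finite limit of presheaves $T\mapsto X(T_\sigma)$, with $X$ a small presheaf on $\K$. Evaluation at $\sigma$ has a right adjoint, so each of these is a small colimit of presheaves $\Hom(-,T'')$, for diagrams $T''$ in $\C$. Now apply Lemma \ref{small} to the Reedy model category of diagrams.
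\end{proof}

\section{Adjoining cells}

In this section we enlarge $\Pre$ and extend its factorization systems. Let $\sS$ be the category of simplicial spaces $m\mapsto S_m$, with the Reedy model structure and the enrichment in the space direction. Let $R^m$ be the discrete simplicial space represented by $[m]$.

\subsection{The categories $\M_\alpha$}

\begin{definition}
A \emph{cell datum} in a simplicial category consists of a cosimplicial object $a$, a small directed poset $J$ and an inverse system $(B_j)_{j\in J}$ of cosimplicial objects under $a$. It defines functors to $\sS$ and a natural map
\[ GX=\colim_j\Map(B_j,X)\longrightarrow\Map(a,X)=HX. \]
The \emph{extension} by this datum is the simplicial category of objects $X$ equipped with a factorization $GX\to S\to HX$ of this map.
\end{definition}

Put $\M_0=\Pre$. Given a cell datum in $\M_\beta$, let $\M_{\beta+1}$ be the extension. At a limit ordinal, take the inverse limit along the forgetful functors. So a sequence of cell data of length $\alpha$ defines a locally small category $\M_\alpha$. An object $X$ has truncations $X|\beta$ in $\M_\beta$. It consists of $X|0$ and factorizations
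\[ G_\beta X\to S_\beta X\to H_\beta X\qquad(\beta<\alpha), \]
whose outer terms depend only on $X|\beta$.

Limits and cotensors are formed in the components $X|0$ and $S_\beta X$. Colimits are given recursively by
\[ S_\beta(\colim X_i)=\colim S_\beta X_i\amalg_{\colim G_\beta X_i}G_\beta(\colim X_i), \]
and tensors by the analogous formula. Truncation preserves all of these.

Truncation $\M_\alpha\to\M_\beta$ has a fully faithful simplicial left adjoint, which sets $S_\gamma=G_\gamma$ for $\gamma\geq\beta$. We use it to regard $\M_\beta$ as a subcategory of $\M_\alpha$. The inclusion preserves finite limits and finite cotensors, because the functors $G_\gamma$ do. If $\lambda$ is regular and the posets $J_\gamma$ are $\lambda$-directed for $\gamma\geq\beta$, then it also preserves $\lambda$-small ones.

The functor $S_\beta$ is represented by the cosimplicial object
\[ z_\beta^m=(a_\beta^m,\ G_\beta(a_\beta^m)\amalg R^m) \]
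of $\M_{\beta+1}$, where $R^m\to H_\beta(a^m_\beta)$ classifies the identity. There are maps $a_\beta\to z_\beta\to B_j$, and
\begin{equation}\label{pro}
\Map(z_\beta,X)=\colim_j\Map(B_j,X)\qquad\text{for }X\in\M_\beta .
\end{equation}
We write $z_\beta\otimes-$ and $a_\beta\otimes-$ for the left adjoints of $S_\beta$ and $H_\beta$.

\subsection{Three factorization systems}

The \emph{latching} and \emph{matching maps} of $X\to Y$ are
\[ S_\beta X\amalg_{G_\beta X}G_\beta Y\to S_\beta Y
\qquad\text{and}\qquad
S_\beta X\to S_\beta Y\times_{H_\beta Y}H_\beta X. \]
Suppose we are given factorization systems on $\Pre$ and on $\sS$. We put $f$ in the left class of $\M_\alpha$ if $f|0$ and all latching maps are in the left classes, and we define the right class dually.

This is a factorization system. Indeed, a lift in $\M_\beta$ extends to $\M_{\beta+1}$ by lifting a latching map against a matching map. A factorization $X|\beta\to Z\to Y|\beta$ extends by factoring
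\begin{equation}\label{reedy}
S_\beta X\amalg_{G_\beta X}G_\beta Z\longrightarrow S_\beta Y\times_{H_\beta Y}H_\beta Z .
\end{equation}
We need three instances.
\begin{itemize}
\item \emph{Cofibrations} and \emph{trivial fibrations} come from the maps of these names in $\Pre$ and $\sS$.
\item \emph{Anodyne maps} and \emph{level fibrations} come from the trivial cofibrations and the fibrations of $\Pre$ and $\sS$.
\item \emph{Special cofibrations} and \emph{covers} come from Lemma \ref{basefact} and from the system on $\sS$ generated by the maps $(\partial R^m\to R^m)\times L$, with $L$ finite and weakly contractible.
\end{itemize}
We also call the right class of the last system on $\sS$ covers. Taking $L=\Delta^n$ shows that they are \emph{diagonal equivalences}, that is, weak equivalences on diagonals.

An object $X$ is \emph{special} if $\emptyset\to X$ is a special cofibration. We write $QX\to X$ for any trivial fibration with cofibrant source.

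Anodyne maps and special cofibrations are cofibrations. Matching maps commute with cotensors, which has two consequences. First, the pushout product of a cofibration with a monomorphism of simplicial sets is a cofibration, and it is anodyne if one of the factors is. Second, covers are closed under $(-)^L$ for $L$ as above.

From now on we require of every cell datum:
\begin{itemize}
\item[(A1)] The maps $\emptyset\to a$ and $a\to B_j$ are Reedy special cofibrations.
\end{itemize}
Then all $a_\beta^m$ and $z_\beta^m$ are special, as are the objects $\Phi T$ for $T\in\K$.

\begin{lem}\label{classes}
\begin{enumerate}
\item The functors $G_\beta$, $S_\beta$ and $H_\beta$ send each of the three right classes to the corresponding class in $\sS$. The inclusions $\M_\beta\to\M_\alpha$ preserve all six classes.
\item A cofibration $f\colon X\to Y$ is a monomorphism, and so is $G_\beta f$. It is the transfinite composite of a pushout of $f|0$ and of pushouts of the cofibrations
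\[ a_\beta\otimes V\amalg_{a_\beta\otimes U}z_\beta\otimes U\longrightarrow z_\beta\otimes V, \]
where $U\to V$ is the latching map of $f$ at $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X\to Y$ be in a right class of $\M_\beta$. By (A1), adjointness and the two consequences above, the corresponding class in $\sS$ contains $H_\beta X\to H_\beta Y$ and the maps
\[ \Map(B_j,X)\to\Map(B_j,Y)\times_{H_\beta Y}H_\beta X . \]
This class is defined by lifting against maps of finite objects, so it contains the directed colimit $G_\beta X\to G_\beta Y\times_{H_\beta Y}H_\beta X$. This is the new matching map of $X\to Y$ in $\M_{\beta+1}$. The claims on right classes follow, by composition and by induction. For left classes, the new latching maps are isomorphisms.

(2) The first claim follows by induction, since $G_\beta$ preserves monomorphisms. For the second, filter $f$ by the objects $X\amalg_{X|\beta}Y|\beta$. Extending a map with target $E$ from step $\beta$ to step $\beta+1$ means extending $U\to S_\beta E$ to $V$ over $H_\beta E$. This is the universal property of the stated pushout.
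\end{proof}

\subsection{Level equivalences}

The next notion lets us control objects which are not cofibrant.

\begin{definition}
A map $f\colon X\to Y$ is a \emph{level equivalence} if $f|0$ is an objectwise weak equivalence and each square
\[ \begin{matrix} G_\beta X&\to&S_\beta X\\ \downarrow&&\downarrow\\ G_\beta Y&\to&S_\beta Y\end{matrix} \]
is a homotopy pushout in $\sS$.
\end{definition}

\begin{lem}\label{level}
\begin{enumerate}
\item If $f$ is a level equivalence, then $g$ is one if and only if $gf$ is. If $q$ is a trivial fibration, then $f$ is a level equivalence if and only if $qf$ is. The level equivalences are the composites of an anodyne map followed by a trivial fibration.
\item Level equivalences are stable under pushout along cofibrations.
\item Let $X\to X'$ be a cofibration and $QX\to QX'$ a cofibration covering it. Then $X\amalg_{QX}QX'\to X'$ is a level equivalence. Moreover $X\to X'$ is a retract of the composite of a pushout of $QX\to QX'$ and an anodyne map.
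\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim is the pasting law for homotopy pushouts. The second holds because $G_\beta q$ and $S_\beta q$ are weak equivalences. By Lemma \ref{classes}(2), a cofibration is a level equivalence exactly if it is anodyne. Factoring gives the third claim.

(2) Let $X\to Y$ be a level equivalence, let $X\to X'$ be a cofibration, and let $Y'$ be the pushout. The claim is clear in $\Pre$. We drop the index $\beta$ and consider
\[ \begin{matrix} GX'&\to&SX\amalg_{GX}GX'&\to&SX'\\ \downarrow&&\downarrow&&\downarrow\\ GY'&\to&SY\amalg_{GY}GY'&\to&SY'.\end{matrix} \]
The middle terms are pushouts along monomorphisms, so the left square is a homotopy pushout by pasting. The right square is a pushout along a monomorphism, by the formula for colimits.

(3) The map $QX'\to X\amalg_{QX}QX'$ is a level equivalence by (2), so the first claim follows from (1). Factor $X\amalg_{QX}QX'\to X'$ as in (1). The trivial fibration has a section under $X$, which gives the retraction.
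\end{proof}

\section{Frames and weak equivalences}

We now define the weak equivalences by testing against frames, in $\C$ and in all its slice categories.

\subsection{Testing against a level fibration}

Let $p\colon E\to Y$ be a level fibration. For $X$ over $Y$, the mapping space $\Map_Y(QX,E)$ over $Y$ is a Kan complex. It is functorial in $X$ up to homotopy, since lifts to cofibrant replacements are unique up to fibrewise simplicial homotopy. We write $[X,E]_Y$ for its set of components.

A map over $Y$ is a \emph{$p$-equivalence} if it induces a weak equivalence of these Kan complexes. The $p$-equivalences are closed under retracts and satisfy two-out-of-six.

For cofibrant objects, $\Map_Y(-,E)$ turns pushouts along cofibrations and transfinite composites of cofibrations into homotopy limits. So a termwise $p$-equivalence of such diagrams induces a $p$-equivalence on colimits. We refer to this as \emph{gluing}.

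\begin{lem}\label{pequiv}
\begin{enumerate}
\item Level equivalences over $Y$ are $p$-equivalences.
\item A level equivalence between two level fibrations $p$, $p'$ over $Y$ is a simplicial homotopy equivalence over $Y$ followed by a trivial fibration. In this case $p$-equivalences and $p'$-equivalences agree.
\item The $p$-equivalences are stable under pushout along cofibrations over $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The usual lifting arguments show that trivial fibrations between cofibrant objects, and anodyne maps between level fibrations over $Y$, are simplicial homotopy equivalences over $Y$. Also $\Map_Y(-,E)$ sends anodyne maps to trivial fibrations. With Lemma \ref{level}(1), this gives (1) and (2).

For (3), let $X\to X'$ be a $p$-equivalence and $X\to X_1$ a cofibration. By Lemma \ref{level}(2) we may assume that $X\to X'$ is a cofibration. Choose cofibrations $QX\to QX'$ and $QX\to QX_1$, and consider
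\[ QX_1\to QX_1\amalg_{QX}QX'\to QX_1\amalg_{QX}X'\to X_1\amalg_XX' . \]
The first map is a $p$-equivalence by gluing. The other two are level equivalences by Lemma \ref{level}(2) and (3).
\end{proof}

\subsection{Simplicial frames}

Let $d\in\C$. A \emph{frame over $d$} is a Reedy fibrant simplicial object $e$ of $\C/d$ whose structure maps are weak equivalences. We recall the basic facts from \cite[5.2, 5.4]{Ho}; see also \cite[Section 5]{Len} for the dual case. Every fibrant object of $\C/d$ is of the form $e_0$. For cofibrant $T$, the simplicial set $\Hom_{\C/d}(T,e)$ is a Kan complex, and its components are the homotopy classes of maps $T\to e_0$. On cofibrant objects, $\Hom_{\C/d}(-,e)$ preserves weak equivalences and sends cofibrations to Kan fibrations.

Applying $\Phi$ in each degree gives a level fibration $\Phi e\to\Phi d$. We write $\Map_d$ for $\Map_{\Phi d}$, so that $\Map_d(\Phi T,\Phi e)=\Hom_{\C/d}(T,e)$ for $T\in\K$.

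\begin{definition}
A map over $\Phi d$ is a \emph{$d$-equivalence} if it is a $p$-equivalence for all the maps $p\colon\Phi e\to\Phi d$, with $e$ a frame over $d$. When $d$ is terminal, we call it a \emph{weak equivalence}.
\end{definition}

By Lemma \ref{classes}(1), these notions do not change when the sequence of cell data is continued. Frames pull back along any map $d\to d'$, so every $d$-equivalence is a weak equivalence.

\begin{lem}\label{frames}
\begin{enumerate}
\item A map $u$ in $\C/d$ is a weak equivalence if and only if $\Phi u$ is a $d$-equivalence.
\item For a frame $e$ over $d$, the map $\Phi e_0\to\Phi e$ is a $d$-equivalence.
\item If $A$ is an $\I$-cell complex over $\Phi d$, then $FA$ is cofibrant and $A\to\Phi FA$ is a $d$-equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
For maps between cofibrant objects, (1) follows from the facts just recalled. Now let $e$ be any simplicial object over $d$ whose structure maps are weak equivalences. Choose a Reedy trivial fibration $e'\to e$ with cofibrant source. The fat realization $\|\Phi e'\|$ is built from cells $\Phi e'_n\times\Delta^n$, and it is objectwise equivalent to $\Phi e$. Compare it, by gluing, with the fat realization of the constant object $\Phi e'_0$. We find that $\Phi e'_0\to\Phi e$ is a $d$-equivalence. For constant $e$ this reduces (1) to the cofibrant case, and then (2) follows as well.

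For (3), we must show that $\Hom_{\C/d}(FA,e)\to\Map_d(A,\Phi e)$ is a weak equivalence. Both sides turn cell attachments and their transfinite composites into homotopy limits. So it suffices to treat the sources and targets of the maps in $\I$. For all of them except $\partial D(T)\times L$, the map $A\to\Phi FA$ is an objectwise equivalence. The remaining object is a cell complex with cells of smaller dimension $n$, so induction applies.
\end{proof}

For a frame $e$ over $d$, put $Pe=\Phi e_0\times_{\Phi e}(\Phi e)^{\Delta^1}$. The projection $Pe\to\Phi e_0$ is an objectwise equivalence. Let $\rho\colon Pe\to\Phi e$ be evaluation at the other end of the path.

\begin{lem}\label{rho}
The map $\rho$ is a cover.
\end{lem}

\begin{proof}
A lifting problem for $A\to A'$ in $\I$ makes $A'$ an object over $\Phi d$. Consider
\[ \begin{matrix}\Hom_{\C/d}(FA',e)&\to&\Map_d(A',\Phi e)\\ \downarrow&&\downarrow\\ \Hom_{\C/d}(FA,e)&\to&\Map_d(A,\Phi e).\end{matrix} \]
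The columns are Kan fibrations, and the rows are weak equivalences by the proof of Lemma \ref{frames}(3). We are given a vertex $f$ at the top right, a vertex $g$ at the bottom left, and an edge $\gamma$ between their images. We need a lift $g'$ of $g$ and an edge from $g'$ to $f$ over $\gamma$.

Lift $\gamma$ to an edge ending at $f$. The two fibres over $g$ are equivalent, so the initial vertex of this edge is joined within its fibre to the image of some $g'$. Fill the resulting horn over a degenerate $2$-simplex.
\end{proof}

\subsection{Cosimplicial frames}

Cosimplicial frames allow us to replace projective cells by cells from $\I$.

\begin{lem}\label{basecovers}
Let $p\colon E\to Y$ be a level fibration in $\Pre$. Suppose that every map $\Phi T\to\Phi T'$ over $Y$ which comes from a weak equivalence in $\K$ is a $p$-equivalence. Then every cover in $\Pre$ over $Y$ is a $p$-equivalence.
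\end{lem}

\begin{proof}
Let $X$ be a projective cell complex over $Y$. Each $X_n$ is a coproduct of representables $\Phi T_x$. An injection $\theta\colon[m]\to[n]$ sends the summand $x$ to a summand $\theta^*x$ by a map $T_x\to T_{\theta^*x}$. So the $T_x$ form a diagram over an inverse category. A cofibrant replacement of the corresponding diagram of constant cosimplicial objects gives cosimplicial frames $\Gamma_x\to T_x$, natural in $x$.

For $x$ of degree $n$, the diagram $\sigma\mapsto\Gamma_x^{|\sigma|-1}$ on the nonempty subsets of $[n]$ is Reedy cofibrant. Let $\partial D_x\to D_x$ be the associated map in $\I$. Build $\widehat X$ by attaching all the $D_x$ in order of degree, mapping the face $\theta$ of $D_x$ to $D_{\theta^*x}$. The fat realization $\|X\|$ is built in the same way from the cells $\Phi T_x\times\Delta^n$. The augmentations and the last vertex maps give
\[ D_x\to\Phi T_x\times\sd\Delta^n\to\Phi T_x\times\Delta^n, \]
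and these assemble to a map $\widehat X\to\|X\|$. The first arrow is a $p$-equivalence, by the hypothesis and gluing over the simplices of $\sd\Delta^n$. The second is an objectwise equivalence. The same holds on the boundaries. By gluing, $\widehat X\to\|X\|\to X$ is a $p$-equivalence.

Now let $Z\to Z'$ be a cover over $Y$. Choose projective cell complexes $X\subset X'$ with compatible trivial fibrations to $Z$ and $Z'$. Choose the frames for $X'$ and restrict them to $X$. Then $\widehat X\to\widehat{X'}$ is a relative $\I$-cell complex, so there is a lift $\widehat{X'}\to Z$. Apply two-out-of-six to $\widehat X\to\widehat{X'}\to Z\to Z'$.
\end{proof}

\subsection{Admissible sequences}

A cofibrant object over $\Phi d$ is \emph{$d$-representable} if it has a $d$-equivalence to some $\Phi e$, with $e$ a frame over $d$. Maps to $\Phi e$ extend up to homotopy along $d$-equivalences between cofibrant objects. So this property is invariant under such equivalences.

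\begin{definition}
A sequence of cell data is \emph{admissible} if it satisfies \emph{(A1)} and:
\begin{itemize}
\item[(A2)] The structure maps of $a_\beta$ and $z_\beta$ are weak equivalences, and $z_\beta^m$ is $d$-representable for every map $z_\beta^m\to\Phi d$.
\end{itemize}
\end{definition}

From now on, all given sequences and their continuations are admissible.

\begin{prop}\label{rep}
Every cofibrant object of $\M_\alpha$ over $\Phi d$ is $d$-representable. Every weak equivalence over $\Phi d$ is a $d$-equivalence.
\end{prop}

\begin{proof}
An object of $\Pre$ has a cover by an $\I$-cell complex $A$, and this cover is a $d$-equivalence by Lemma \ref{basecovers}. Take a frame on a fibrant replacement of $FA$ in $\C/d$. Lemma \ref{frames} then gives the first claim for $\alpha=0$.

Next, let $X\to X'$ be a cofibration of $d$-representable objects, and let $X\to N$ be a $d$-equivalence to a cofibrant object of $\Pre$. Then $X'\amalg_XN$ is $d$-equivalent to $X'$, so it has a $d$-equivalence to some $\Phi e$. Factor $N\to\Phi e$ in $\Pre$ as a cofibration $N\to N'$ and a trivial fibration. Lifting under $N$ gives a $d$-equivalence $X'\to N'$ which extends $X\to N$.

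Starting from $\emptyset$ and repeating this, we can replace any span or continuous chain of cofibrations of $d$-representable objects by one in $\Pre$. By gluing, its colimit is $d$-representable. Using mapping cylinders, the same holds for a span with only one cofibration.

We now use induction on $\alpha$ and Lemma \ref{classes}(2). The objects $a_\beta\otimes V$ are cofibrant in $\M_\beta$, so they are $d$-representable. The objects $z_\beta\otimes V$ are built from cells $z_\beta^m\otimes\Delta^n$, whose boundaries consist of cells with smaller $m+n$. So they are $d$-representable by (A2). This proves the first claim.

For the second, let $f\colon X\to X'$ be a map of cofibrant objects over $\Phi d$. Choose $d$-equivalences $X\to Q\Phi e\leftarrow\Phi T$ and $X'\to\Phi e'$, with $T\in\K$. Extend $X\to X'\to\Phi e'$ up to homotopy over $Q\Phi e$, and restrict to $\Phi T$. This gives a map $u\colon T\to e'_0$ over $d$. Then $f$ is a weak equivalence, or a $d$-equivalence, if and only if $\Phi u$ is one. By Lemma \ref{frames}(1), both conditions say that $u$ is a weak equivalence.
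\end{proof}

\section{Local maps}

In this section we construct the maps from which the fibrations of $\M$ will be assembled.

\begin{definition}
A level fibration $p\colon E\to Y$ in $\M_\alpha$ is \emph{local} if every weak equivalence over $Y$ is a $p$-equivalence. It is \emph{permanently local} if it is local in every continuation. A \emph{basic map} is a level fibration over some $\Phi d$ between two objects whose maps to $\Phi d$ are local.
\end{definition}

By Proposition \ref{rep}, the maps $\Phi e\to\Phi d$ are permanently local. Pullbacks and truncations of local maps are local, by adjointness. A basic map $N\to N'$ is local, since $\Map_{N'}(A,N)$ is a fibre of the Kan fibration $\Map_d(A,N)\to\Map_d(A,N')$.

We call a cofibration \emph{acyclic} if it is a weak equivalence. Acyclic cofibrations lift against local maps. This is immediate if the source is cofibrant, and it follows in general from Lemma \ref{level}(3).

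\subsection{Descent along covers}

We need the following case of the main theorem of \cite[Section 3 and Lemma 4.3]{RSS}. There is a model structure on $\sS$ whose cofibrations are the monomorphisms and whose weak equivalences are the diagonal equivalences. Its fibrations are the \emph{equifibered} Reedy fibrations $S\to S'$, those for which every face operator induces a weak equivalence $S_{m+1}\to S_m\times_{S'_m}S'_{m+1}$. By Ken Brown's lemma, a diagonal equivalence between two such fibrations over the same base is a degreewise weak equivalence.

\begin{prop}\label{covers}
Covers are weak equivalences. A level fibration is local if its pullback along some cover is local.
\end{prop}

\begin{proof}
Let $p\colon E\to Y$ be a level fibration such that all weak equivalences between special objects over $Y$ are $p$-equivalences. We claim that every cover $q$ over $Y$ is a $p$-equivalence.

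Replace $q$ by a cofibration $f$ between cofibrant replacements. By Lemma \ref{basecovers}, $f|0$ is a $p$-equivalence. By Lemma \ref{classes}, $G_\beta f$ and $S_\beta f$ are diagonal equivalences and $G_\beta f$ is monic. So each latching map $U\to V$ of $f$ is a monic diagonal equivalence.

The Reedy fibrations $S_\beta p$ and $H_\beta p$ have the fibres $\Map_Y(z^m_\beta,E)$ and $\Map_Y(a^m_\beta,E)$. They are equifibered by (A2) and the hypothesis on $p$. Hence $z_\beta\otimes U\to z_\beta\otimes V$ and $a_\beta\otimes U\to a_\beta\otimes V$ are $p$-equivalences. The claim follows from Lemma \ref{classes}(2) and gluing.

Taking $p\colon\Phi e\to *$ gives the first statement. For the second, suppose that the pullback of $p$ along a cover $B\to Y$ is local. A map between special objects over $Y$ can be lifted to a map over $B$, so $p$ satisfies the hypothesis above. Every weak equivalence over $Y$ can be replaced, up to covers, by one between special objects. By the claim, it is a $p$-equivalence.
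\end{proof}

\begin{lem}\label{section}
Let $q\colon B\to Y$ be a cover with a section $s$, and let $E\to B$ be local. Then $s^*E\to E$ is a weak equivalence.
\end{lem}

\begin{proof}
Choose special cofibrations $\emptyset\to A_1\to A_2$ with compatible covers $A_1\to s^*E$ and $A_2\to E$. Factor the fold map as a special cofibration $A_2\amalg_{A_1}A_2\to A_3$ and a cover $A_3\to A_2$. Let $g$ be the composite $A_2\to E\to B$. The maps $g$ and $sqg$ agree on $A_1$ and over $Y$, so they extend to a map $A_3\to B$.

The first inclusion $A_2\to A_3$ is an acyclic cofibration. So $A_2\to E$ extends to a map $A_3\to E$ over $B$, which is a weak equivalence. On the second copy of $A_2$ it factors through $s^*E$. Apply two-out-of-six to $A_1\to A_2\to s^*E\to E$.
\end{proof}

\begin{prop}\label{descent}
Let $B\to Y$ be a cover, and let $E\to B$ be permanently local with $E$ cofibrant. Then $E\to Y$ factors in $\M_\alpha$ as an acyclic cofibration $E\to E'$ followed by a permanently local map.
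\end{prop}

\begin{proof}
We construct a cofibration $E\to E'$ and a level fibration $E'\to Y$ such that $E\to E'\times_YB$ is a level equivalence. These properties persist in continuations, so the result follows from Lemma \ref{pequiv} and Proposition \ref{covers}.

\emph{The truncation to $\Pre$.} In this step all objects stand for their truncations. The model category $\Pre$ presents a full subcategory $\Pre_\infty$ of the $\infty$-topos of all presheaves of spaces on $\K$, namely the closure of the representables under small colimits. By right properness, its slices present the slices of $\Pre_\infty$. A \emph{reflection} of an object of $\Pre_\infty/\Phi T$ will mean a weak equivalence to an object which is right orthogonal to all weak equivalences over $\Phi T$. The space of reflections of an object is empty or contractible.

Let $y\colon\Phi T\to Y$ with $T\in\K$, and let $b\colon\Phi T\to B$ be a lift, which exists because $\Phi T$ is special. Let $E_y$ and $E_b$ be the pullbacks of $E$ along these maps. They are homotopy pullbacks, since $E\to B\to Y$ are objectwise fibrations. The map $E_b\to\Phi T$ is local, and $E_b\to E_y$ is a weak equivalence by Lemma \ref{section}. So the latter has a retraction in $\Pre_\infty/\Phi T$, and any such retraction is a reflection of $E_y$. Its pullback along a map $u\colon T'\to T$ is a retraction of $E_{bu}\to E_{yu}$, and hence again a reflection.

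Thus the spaces of reflections of the $E_y$ form a diagram of contractible spaces, and its limit is contractible. The object $Y$ is the colimit of the representables over it, and the slices of an $\infty$-topos turn colimits into limits \cite[6.1.3.9]{Lu}. So the reflections are the pullbacks of a single map $E\to E'$ over $Y$. Since $Y$ is a small colimit of representables and colimits are universal, $E'$ lies in $\Pre_\infty$. The map $E\to E'\times_YB$ is an equivalence, because it is one after pullback along every $b$. As $E$ is cofibrant, we can represent $E\to E'\to Y$ by a cofibration and a fibration in $\Pre$.

\emph{The component $S_\beta$.} Suppose that $E'|\beta$ has been constructed. Then $E'|\beta\to Y|\beta$ is local in $\M_\beta$ by Proposition \ref{covers}, so $H_\beta E'\to H_\beta Y$ is equifibered. Both maps in
\[ G_\beta E\to G_\beta(E'\times_YB)\to G_\beta E' \]
are diagonal equivalences, the first by Lemma \ref{pequiv}(2) and the second because it is a cover. Their composite is monic.

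Define $S_\beta E'$ by factoring the map \eqref{reedy} for $E|\beta\to E'|\beta\to Y|\beta$ as a monic diagonal equivalence and an equifibered Reedy fibration. Then $S_\beta E\to S_\beta E'$ is a diagonal equivalence, and $S_\beta E'\to S_\beta Y$ is equifibered. Since $S_\beta B\to S_\beta Y$ is a cover, the map
\[ S_\beta E\to S_\beta E'\times_{S_\beta Y}S_\beta B \]
is a diagonal equivalence between equifibered Reedy fibrations over $S_\beta B$. So it is a degreewise weak equivalence. Thus both $G_\beta$ and $S_\beta$ send $E\to E'\times_YB$ to degreewise weak equivalences, and the square at $\beta$ is a homotopy pushout.
\end{proof}

\subsection{Enough local maps}

There is a proper class of basic maps. We show that a small set of factorizations takes care of all of them.

\begin{lem}\label{solution}
For cofibrant $B$ there is a small set of maps $B\to\Phi d_s$ such that every map $B\to\Phi d$ is obtained from one of them by a map $d_s\to d$.
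\end{lem}

\begin{proof}
It suffices to show that $d\mapsto\Hom(B,\Phi d)$ is a small colimit of representable functors. Since $\C$ is cocomplete, such functors are closed under small limits \cite[Corollary 3.9]{DL}. So the class of objects with this property is closed under colimits. It is closed under $-\otimes\Delta^n$ because $(\Phi d)^{\Delta^n}=\Phi d$, and it contains $\Pre$ because of $F$. By \eqref{pro}, it contains $z^m_\beta$ if it contains all cofibrant objects of $\M_\beta$. Conclude by induction and Lemma \ref{classes}(2).
\end{proof}

Let $B'\to Y$ be a cover, $N\to N'$ a basic map and $B'\to N'$ any map. We call
\[ \theta(X)=[X\times_YB',N]_{N'} \]
a \emph{test functor} on the objects over $Y$. It inverts weak equivalences, since $X\times_YB'\to X$ is a cover. If $X$ lies over $B'$, this cover has a section, which gives a natural bijection $\theta(X)\cong[X,N]_{N'}$.

\begin{prop}\label{step}
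For each $X\to Y$ in $\M_\alpha$ there is a small set of factorizations $X\to Y_s\to Y$ in $\M_\alpha$ with the following properties.
\begin{enumerate}
\item Each $Y_s\to Y$ is permanently local.
\item For every test functor $\theta$ over $Y$ in any continuation, each element of $\theta(X)$ comes from some $\theta(Y_s)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose special cofibrations $\emptyset\to A\to B$ with compatible covers $A\to X$ and $B\to Y$. Let $B\to\Phi d_s$ be as in Lemma \ref{solution}.

By Proposition \ref{rep} there are acyclic cofibrations $A\to N_s^0$ and $B\to N'_s$ whose targets are permanently local over $\Phi d_s$. Extend $A\to N'_s$ to $N_s^0$ over $\Phi d_s$, and factor the extension as an anodyne map and a level fibration $N_s\to N'_s$. By Lemma \ref{pequiv}(2), this level fibration is basic in every continuation. Factor $A\to B\times_{N'_s}N_s$ as a cofibration $A\to E$ and a trivial fibration. Then $E\to B$ is permanently local, and Proposition \ref{descent} gives $E\to E'\to Y$.

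It remains to replace $A$ by $X$. Factor $A\to X$ as a cofibration $A\to QX$, which is acyclic, and a trivial fibration. Extend $A\to E'$ to $QX$ over $Y$. Factor $E'\amalg_AQX\to E'$ as a cofibration and a trivial fibration $E''\to E'$. Finally, factor $X\amalg_{QX}E''\to Y$ as an anodyne map and a level fibration $Y_s\to Y$. By Lemma \ref{level}, $E''\to Y_s$ is a level equivalence, so (1) holds by Lemma \ref{pequiv}(2). Moreover $E\to Y_s$ is a weak equivalence which agrees with $X\to Y_s$ on $A$.

For (2), let $\theta$ be given by $B'\to N'\leftarrow N$ over $\Phi d$. Lift $B\to Y$ to $B'$. On objects over $B$ we then have $\theta\cong[-,N]_{N'}$. The map $B\to\Phi d$ factors through some $\Phi d_s$, and after pulling back $N$ and $N'$ we may assume that $d=d_s$. Since $N'\to\Phi d_s$ is local, $B\to N'$ extends to $N'_s$. So $A\to E\to N_s$ is a weak equivalence over $N'$, and $\theta(E)\to\theta(A)$ is surjective. This map is isomorphic to $\theta(Y_s)\to\theta(X)$.
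\end{proof}

\section{The simplicial model category}

We can now choose the cell data. We first deal with a single map.

\begin{prop}\label{onemap}
Let $X\to Y$ be a map in $\M_\alpha$ and $\lambda$ an infinite regular cardinal. There is an admissible continuation of length $\alpha+\omega$, whose new data are indexed by one $\lambda$-directed poset $J$ with $|J|\geq\lambda$, and a factorization $X\to Z\to Y$ in $\M_{\alpha+\omega}$ with the following properties.
\begin{enumerate}
\item The map $X\to Z$ is a weak equivalence.
\item The map $Z\to Y$ has the right lifting property for acyclic cofibrations in every further continuation whose additional posets are $|J|^+$-directed.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The tower.} We construct $J$ and an inverse system $(Y_j)$ under $X$ in $\M_\alpha$, in $\lambda$ steps. Start with a least element $0$ and $Y_0=Y$. At each step, consider all nonempty downward closed sets $I$ of fewer than $\lambda$ of the elements constructed so far, and put $Y_I=\lim_{i\in I}Y_i$. Apply Proposition \ref{step} to $X\to Y_I$, and include the trivial factorization. For each resulting factorization $X\to Y_j\to Y_I$, add an element $j$ whose set of predecessors is $I$. The poset $J$ is well-founded, and it is $\lambda$-directed because $\lambda$ is regular.

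\emph{The cells.} Suppose the sequence is defined and admissible below $\beta=\alpha+k$. Let $Z_k$ be the limit of the $Y_j$ in $\M_\beta$. Regard $X$, $Z_k$ and the $Y_j$ as constant cosimplicial objects. Using Reedy special cofibrations and Reedy covers in $\M_\beta$, factor
\[ \emptyset\to A\to X,\qquad A\to a\to Z_k,\qquad
a\to B_j\to Y_j\times_{\lim_{i<j}Y_i}\lim_{i<j}B_i , \]
the last by recursion on $j$. Each $B_j^m\to Y_j$ is a cover, since lifts against it can be constructed by recursion over $i\leq j$. We take $(a,B_j)$ as the next cell datum. It satisfies (A1). Write $z=z_\beta$.

We claim that $A^m\to z^m$ is a $d$-equivalence for every map $z^m\to\Phi d$. It suffices to lift it against the maps
\[ N=(\Phi e)^{\Delta^n}\longrightarrow(\Phi e)^{\partial\Delta^n}=N', \]
with cotensors formed over $\Phi d$. These maps are basic in $\M_\beta$. Given a lifting problem, $z^m\to N'$ factors through some $B_j^m$ by \eqref{pro}. The cover $B_j^m\to Y_j$ now defines a test functor $\theta$ over $Y_j$, and $A^m\to N$ gives an element of $\theta(A^m)\cong\theta(X)$.

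By construction of the tower, this element comes from $\theta(Y_{j'})\cong[B^m_{j'},N]_{N'}$ for some $j'>j$. Thus $A^m\to N$ extends to $B_{j'}^m$ over $N'$ up to homotopy. It extends strictly, because $A^m\to B_{j'}^m$ is a cofibration. Restricting to $z^m$ proves the claim.

The maps $A^m\to X$ and $a^m\to Z_k$ are weak equivalences by Proposition \ref{covers}. Together with the claim and Proposition \ref{rep} for $\M_\beta$, this gives (A2). So the construction continues for all $k<\omega$. Let $Z$ be the limit of the $Y_j$ in $\M_{\alpha+\omega}$. Its truncations are the $Z_k$.

\emph{Proof of (1).} At step $k$, the maps $z^0\to B_j^0\to Y_j$ define a map $z^0\to Z_{k+1}$. So $Z_k\to Z_{k+1}$ factors through $W_k=Z_k\amalg_{a^0}z^0$. The map $z^0\to W_k$ is a weak equivalence by Lemma \ref{pequiv}(3). So are $A^0\to z^0$ and $A^0\to X$, and hence so is $X\to W_k$.

Replace $X\to Z_0\to W_0\to Z_1\to\cdots$ by a sequence of cofibrations between cofibrant replacements, and let $Q_\infty$ be its colimit. This is the colimit of the $QW_k$, so $QX\to Q_\infty$ is a weak equivalence by gluing. On the other hand, $QZ$ is the colimit of its truncations along cofibrations, and these truncations are cofibrant replacements of the $Z_k$. Successive lifting gives compatible weak equivalences $QZ_k\to(QZ)|(\alpha+k)$ over $Z_k$. So $Q_\infty\to QZ$ is a weak equivalence, and (1) follows.

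\emph{Proof of (2).} All posets from $\alpha$ on are $\lambda$-directed, so the limits $Y_I$ are preserved. All posets from $\alpha+\omega$ on are $|J|^+$-directed, so the limit $Z$ is preserved. The maps $Y_j\to\lim_{i<j}Y_i$ for $j>0$ remain local. Hence lifts against $Z\to Y$ can be constructed by recursion on $j$.
\end{proof}

Well-order the universe so that each element has a small set of predecessors. Starting from $\M_0$, apply Proposition \ref{onemap} repeatedly, always to the first map which exists at that stage and has not yet been treated. Take $\lambda$ larger than $|\alpha|$ and than the cardinalities of all posets used so far. At limit steps, take the union of the sequences. This gives an admissible sequence indexed by all ordinals, in which every map of every $\M_\alpha$ is eventually treated. Put
\[ \M=\bigcup_\alpha\M_\alpha . \]

\begin{thm}\label{model}
With the cofibrations and weak equivalences defined above, $\M$ is a left proper simplicial model category.
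\end{thm}

\begin{proof}
The category $\M$ is locally small, and every small diagram lies in some $\M_\alpha$. Its colimit there is a colimit in $\M$. For large $\alpha$ the same is true of its limit, by the choice of the cardinals $\lambda$. Tensors and cotensors are treated in the same way.

Define fibrations by the right lifting property for acyclic cofibrations. By Lemma \ref{classes}, cofibrations and trivial fibrations form a factorization system on $\M$. Trivial fibrations are weak equivalences. Given $X\to Y$, take $X\to Z\to Y$ from Proposition \ref{onemap}, and factor $X\to Z$ as a cofibration and a trivial fibration. This factors $X\to Y$ as an acyclic cofibration and a fibration. By the retract argument, a fibration which is a weak equivalence is a trivial fibration. So $\M$ is a model category, and it is left proper by Lemma \ref{pequiv}(3).

It remains to see that the pushout product of an acyclic cofibration $f$ with a monomorphism of simplicial sets is acyclic. If $f$ has cofibrant source, this holds because each $\Map(f,\Phi e)$ is a trivial fibration. We know it for anodyne maps. The general case follows from Lemma \ref{level}(3).
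\end{proof}

\section{The Quillen equivalences}

The functor $\Phi\colon\C\to\M$ preserves finite limits, and it preserves and reflects weak equivalences. It need not have an adjoint, so we compare $\C$ and $\M$ through a third category.

Let $\G$ be the category of pairs $(X,c)$ with $X\in\M$ and $c\in\C$, equipped with a map $X\to\Phi c$. Colimits are formed in each component. The limit of $(X_i,c_i)$ is
\[ (\lim X_i\times_{\lim\Phi c_i}\Phi(\lim c_i),\ \lim c_i). \]
We call $(X,c)\to(Y,d)$ a \emph{weak equivalence} if $X\to Y$ is one, and a \emph{fibration} if $c\to d$ and $X\to Y\times_{\Phi d}\Phi c$ are fibrations. The componentwise acyclic cofibrations and the fibrations form a factorization system: lift or factor first in $\C$ and then in $\M$.

\begin{definition}
An object $(A,a)$ is \emph{balanced} if $A$ and $a$ are cofibrant and $A\to\Phi a$ is a weak equivalence. A \emph{balanced cofibration} is a componentwise cofibration between balanced objects.
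\end{definition}

The initial object is balanced. So is the pushout of a balanced cofibration along a map to a balanced object, since $\Map(-,\Phi e)$ and $\Hom_\C(-,e)$ turn the two components into homotopy pullbacks.

\begin{lem}\label{approx}
Every map $(A,a)\to(Y,d)$ with balanced source is a balanced cofibration followed by a weak equivalence.
\end{lem}

\begin{proof}
After factoring $A\to Y$, we may assume that $Y$ is cofibrant. By Proposition \ref{rep}, there is a $d$-equivalence $Y\to\Phi e$, and $A\to\Phi a$ is a $d$-equivalence. So there are a map $a\to e_0$ over $d$ and a homotopy from $A\to\Phi a\to\Phi e$ to $A\to Y\to\Phi e$. Factor $a\to e_0$ as a cofibration $a\to b$ and a trivial fibration. We obtain a map
\[ A\longrightarrow Y'=Y\times_{\Phi e}Pe\times_{\Phi e_0}\Phi b \]
over $\Phi d$.

The projection $Y'\to Y$ is a cover, by Lemma \ref{rho} and because $\Phi b\to\Phi e_0$ is one. So it is a weak equivalence. All maps in $Y\to\Phi e\leftarrow Pe\to\Phi e_0\leftarrow\Phi b$ are weak equivalences, and hence so is $Y'\to\Phi b$. Factor $A\to Y'$ as a cofibration $A\to B$ and a trivial fibration. Then $(A,a)\to(B,b)\to(Y,d)$ is the required factorization.
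\end{proof}

\begin{prop}
With these weak equivalences and fibrations, $\G$ is a model category. Its cofibrant objects are balanced.
\end{prop}

\begin{proof}
Define cofibrations by the left lifting property for those fibrations which are weak equivalences. We first show that a balanced cofibration $\mathbf A\to\mathbf B$ is a cofibration. Consider a lifting problem against such a fibration $\mathbf X\to\mathbf Y$. Use Lemma \ref{approx} twice to factor
\[ \mathbf A\to\mathbf A'\to\mathbf X,\qquad \mathbf A'\amalg_{\mathbf A}\mathbf B\to\mathbf B'\to\mathbf Y . \]
Then $\mathbf A'\to\mathbf B'$ is a balanced cofibration and a weak equivalence. Since $\Phi$ reflects weak equivalences, it is a componentwise acyclic cofibration. So it lifts against $\mathbf X\to\mathbf Y$, and we restrict the lift to $\mathbf B$.

Now let $\mathbf X\to\mathbf Y$ be any map. By Lemma \ref{approx}, there is a balanced cofibration $\mathbf A\to\mathbf B$ with compatible weak equivalences $\mathbf A\to\mathbf X$ and $\mathbf B\to\mathbf Y$. The map $\mathbf X\to\mathbf X\amalg_{\mathbf A}\mathbf B$ is a cofibration. The map from this pushout to $\mathbf Y$ is a weak equivalence, because $\M$ is left proper. Factor it as a componentwise acyclic cofibration and a fibration. This writes $\mathbf X\to\mathbf Y$ as a cofibration followed by a fibration which is a weak equivalence.

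By the retract argument, a cofibration which is a weak equivalence is a componentwise acyclic cofibration. So $\G$ is a model category. If $\mathbf X$ is initial, we may take $\mathbf A=\mathbf X$, and then the middle object of our factorization is balanced. Hence every cofibrant object is a retract of a balanced one, and so is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The projections from $\G$ to $\C$ and $\M$ have the right adjoints $d\mapsto(\Phi d,d)$ and $Y\mapsto(Y,*)$. Both right adjoints preserve fibrations and weak equivalences, so we have two Quillen pairs.

A map $(X,c)\to(Y,*)$ is by definition a weak equivalence if and only if its adjoint $X\to Y$ is. If $(X,c)$ is cofibrant, then $X\to\Phi c$ is a weak equivalence. So $(X,c)\to(\Phi d,d)$ is a weak equivalence if and only if its adjoint $c\to d$ is. Thus both pairs are Quillen equivalences, and $\M$ is left proper and simplicial by Theorem \ref{model}.
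\end{proof}

\section{Functorial factorizations}

In this section we prove Theorem \ref{functorial}. The point is that functorial replacements carry large diagrams along a zigzag. The obstruction we use is the Isbell--Freyd condition for concreteness \cite{Fr}.

A \emph{setoid} is a set with an equivalence relation. Setoids form a model category. The weak equivalences are the maps which are bijective on quotient sets, the cofibrations are the injections, and the fibrations map each class onto a class. The two factorizations of $f\colon X\to Y$ can be taken to pass through
\begin{equation}\label{setoid}
X\amalg Y\qquad\text{and}\qquad\{(x,y)\mid f(x)\sim y\},
\end{equation}
with the relations pulled back from $Y$ and from $X$, respectively.

Let $\D$ be the category of systems of setoids $(X\to X_\alpha)$, indexed by all ordinals, in which $X\to X_\alpha$ is an isomorphism outside a small set of indices. It is locally small, with componentwise limits and colimits. It has the Reedy model structure, with componentwise weak equivalences and fibrations. A map is a cofibration if $X\to Y$ and all $X_\alpha\amalg_XY\to Y_\alpha$ are injective. To factor a map, one uses the Reedy construction on a small set of indices and identities elsewhere.

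Let $\E\subset\D$ consist of the systems of sets, with equality as relation. We give it the model structure whose weak equivalences are the isomorphisms. Its factorizations are functorial, and passing to quotient sets is a left Quillen equivalence $\D\to\E$.

Let $\D'\subset\D$ consist of the cofibrant objects, those in which all $X\to X_\alpha$ are injective. It is reflective: divide the underlying set of $X$ by the relation generated by the kernels of these maps, and push out. So $\D'$ is bicomplete. Applying \eqref{setoid} in each component gives functorial factorizations within $\D'$. The first maps are cofibrations because $Y\to Y_\alpha$ is injective. Hence $\D'$ inherits a model structure from $\D$. The reflection $\D\to\D'$ fixes cofibrant objects, so it is a left Quillen equivalence.

\begin{proof}[Proof of Theorem \ref{functorial}]
We have Quillen equivalences $\E\leftarrow\D\to\D'$. Suppose that $\E$ and $\D'$ are also connected by a zigzag with functorial factorizations. Composing its functors with functorial replacements gives a functor $\Theta\colon\E\to\D'$ which induces an equivalence of homotopy categories. Since $\E$ is its own homotopy category, $\Theta$ is faithful.

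Let $A\in\E$ be the constant system on a set with two elements. Let $P^\alpha$ be a point in the component $\alpha$ and empty in all others. There are two maps $f^\alpha,g^\alpha\colon P^\alpha\to A$. Let $q^\alpha$ be their coequalizer. Then $q^\alpha f^\beta=q^\alpha g^\beta$ if and only if $\alpha=\beta$, and the same holds after applying $\Theta$. So the maps $\Theta q^\alpha$ out of $X=\Theta A$ have pairwise distinct kernel pairs.

On the other hand, let $h\colon X\to Y$ be any map in $\D'$. If $X\to X_\alpha$ is an isomorphism, then $h_\alpha$ has the same kernel as the initial component of $h$, because $Y\to Y_\alpha$ is injective. So the kernel pair of $h$ is determined by a fixed small set of components of $X$, and only a small set of kernel pairs can occur. This is a contradiction.
\end{proof}

\begin{thebibliography}{MRV}

\bibitem[CD]{CD} B. Chorny and W. G. Dwyer, \emph{Homotopy theory of small diagrams over large categories}, Forum Math. 21 (2009); arXiv:math/0607117.

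\bibitem[CHK]{CHK} C. Cassidy, M. H\'ebert and G. M. Kelly, \emph{Reflective subcategories, localizations and factorization systems}, J. Austral. Math. Soc. Ser. A 38 (1985).

\bibitem[DK]{DK} W. G. Dwyer and D. M. Kan, \emph{Function complexes in homotopical algebra}, Topology 19 (1980).

\bibitem[DL]{DL} B. J. Day and S. Lack, \emph{Limits of small functors}, J. Pure Appl. Algebra 210 (2007); arXiv:math/0610439.

\bibitem[Du1]{Du1} D. Dugger, \emph{Replacing model categories with simplicial ones}, Trans. Amer. Math. Soc. 353 (2001), 5003--5027.

\bibitem[Du2]{Du2} D. Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. 164 (2001); arXiv:math/0007068.

\bibitem[Fr]{Fr} P. Freyd, \emph{Concreteness}, J. Pure Appl. Algebra 3 (1973).

\bibitem[Ho]{Ho} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[HP]{HP} Y. Harpaz and M. Prasma, \emph{The Grothendieck construction for model categories}, Adv. Math. 281 (2015).

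\bibitem[Len]{Len} F. Lenhardt, \emph{Stable frames in model categories}, J. Pure Appl. Algebra 216 (2012).

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[MRV]{MRV} M. Makkai, J. Rosick\'y and L. Vok\v{r}\'inek, \emph{On a fat small object argument}, Adv. Math. 254 (2014).

\bibitem[RR]{RR} G. Raptis and J. Rosick\'y, \emph{Small presentations of model categories and Vop\v{e}nka's principle}, arXiv:1703.08094.

\bibitem[RSS]{RSS} C. Rezk, S. Schwede and B. Shipley, \emph{Simplicial structures on model categories and functors}, Amer. J. Math. 123 (2001), 551--575.

\bibitem[Sh]{Sh} M. Shulman, \emph{Reedy categories and their generalizations}, arXiv:1507.01065.

\end{thebibliography}

\end{document}
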